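\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{examp}{Example}
\renewcommand\d{\delta}
\newcommand\La{\Lambda}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\bg{\bar g}
\newcommand\tg{\tilde g}
\newcommand\KK{{\mathbb K}}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title{Restrictions of involutive symbolic PDEs:\\
sharp criteria and Spencer $\d$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kruglikov and Lychagin stated that strongly non-characteristic restriction preserves
involutivity of symbolic systems, and gave a formula for the Spencer cohomology.
We show that both claims fail in every order $k\ge2$, compute the obstruction, and prove
the corrected theorem together with its converse for arbitrary orders.
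This follows from necessary and sufficient criteria which do not assume
non-characteristicity and which cover generic subspaces of every dimension.
The proofs rest on two identities for the defect in Cartan's test.%
\footnote{MSC numbers: 35N10, 58A20, 58H10; 13D02. Keywords: involutivity,
restriction, Cartan's test, Spencer cohomology, elimination.}
\end{abstract}

\section*{Introduction}

Let $T$ and $N\neq0$ be finite dimensional vector spaces over $\KK=\mathbb R$ or $\mathbb C$,
and let $g=\{g_l\subset S^lT^*\ot N\}$ be a symbolic system, possibly with equations of
several orders. Following \cite{KL}, we call $g$ involutive if every $g_l$ passes Cartan's
test. Fix a subspace $0\ne W\subsetneq T$, and put $m=\dim W$ and $V=T/W$, so that
$V^*=\op{ann}(W)$. We ask when the restriction $\bg\subset SW^*\ot N$ inherits involutivity,
and how the Spencer cohomologies of $g$ and $\bg$ are related.

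The subspace $V^*$ is \emph{strongly non-characteristic} for $g_l$ if the map $g_l\to\bg_l$ is
injective, and \emph{weakly non-characteristic} if $g_l\cap(S^lV^*\ot N)=0$. For the system
$g$ these terms refer to its minimal order $k=r_{\min}(g)$. Put
\begin{gather*}
\Upsilon^{i,j}=\bigoplus_{a>0}S^aV^*\ot\d(S^{i+1-a}W^*\ot\La^{j-1}W^*)\ot N,\\
\Theta^{i,j}=\bigoplus_{q>0}\Upsilon^{i,q}\ot\La^{j-q}V^*,\qquad
\Pi^{i,j}=\d(S^{i+1}V^*\ot N\ot\La^{j-1}V^*).
\end{gather*}
Theorem 1 of \cite{KL} asserts that if $g$ is involutive and $V^*$ is strongly
non-characteristic, then $\bg$ is involutive and, with Kronecker symbols $\d^a_b$,
\begin{equation}\label{KL}
H^{i,j}(g)\simeq\bigoplus_{q>0}H^{i,q}(\bg)\ot\La^{j-q}V^*\ \oplus\
\d^i_{k-1}[\Theta^{i,j}\oplus\Pi^{i,j}]\ \oplus\ \d^i_0\d^j_0N .
\end{equation}
For first order systems this goes back to Guillemin and Quillen \cite{G,Q}.

In higher order both assertions are false. Take the system
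$$
u_{x_ix_j}=0\quad(1\le i<j\le4),\qquad W=\{x_1+x_2+x_3+x_4=0\}.
$$
Here $g_l=\langle x_1^l,\dots,x_4^l\rangle$. The Cartan characters of $g_2$ are $(4,0,0,0)$
and $\dim g_3=4$, so $g$ is involutive. Parametrize $W$ by
$(x+y+z,\,x-y-z,\,y-x-z,\,z-x-y)$. Then
$\bg_2=\langle x^2+y^2+z^2,xy,xz,yz\rangle$, so $V^*$ is strongly non-characteristic.
The restricted system is
$$
u_{xx}=u_{yy}=u_{zz}.
$$
Its characters are $(3,1,0)$, but its prolongation has dimension $4<5$. Thus $\bg$ is not
involutive. Also $H^{2,2}(\bg)\ne0=H^{2,2}(g)$, contrary to (\ref{KL}).

To state what is true we need three more objects. The \emph{reduction}
$\tg=g\cap(SV^*\ot N)$ is a symbolic system on $V$. The \emph{Cauchy system} $g'$ is the
space $g$ with differentiation along $W$ only; it describes the values on $W$ of the unknowns
together with their transversal derivatives. Its Spencer differential is denoted by $\d'$.
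Finally, $K$ is the kernel of the restriction map $g'\to\bg$. Cartan's test makes sense for
$g'$ and $K$ (\S\ref{S2}).

We call $W$ \emph{admissible} for $g$ if, for each order $l$ of $g$, the system generated by
$g_l$ imposes only finitely many equations on the Cauchy data (\S\ref{S3}). This holds
whenever $V^*$ is weakly non-characteristic. For involutive $g$ it also holds for a generic
$W$ of any dimension. Our first result has no hypothesis on $g$ or $W$.

\begin{theorem}\label{T1}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $g$ is involutive and $W$ is admissible;
\item[\rm(b)] $g'$ and $\tg$ are involutive, and for all $i,j$
\begin{equation}\label{F1}
H^{i,j}(g)\simeq H^{i,j}(\tg)\oplus\bigoplus_{q>0}H^{i,q}(g')\ot\La^{j-q}V^*;
\end{equation}
\item[\rm(c)] $g'$ and $\tg$ are involutive, and {\rm(\ref{F1})} holds for $j=1$ and all $i$.
\end{itemize}
\end{theorem}

The passage from $g'$ to $\bg$ requires one more condition. Say that $g_l$ has the
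\emph{lifting property} if, for a generic subspace $U\subset W$ of each dimension, every
element of $\bg_l$ that is constant along $U$ is the restriction of an element of $g_l$ that
is constant along $U$. This condition involves no prolongations. It is automatic for $l=1$,
which is why it does not appear in Guillemin's theorem.

\begin{theorem}\label{T2}
Let $g$ be involutive and $W$ admissible. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $g_l$ has the lifting property for each order $l$ of $g$;
\item[\rm(b)] $\bg$ is involutive and restriction commutes with prolongation:
$\overline{g_l^{(s)}}=\bg_l^{(s)}$ for all $l,s$;
\item[\rm(c)] $\bg$ and $K$ are involutive, and
$H^{i,j}(g')\simeq H^{i,j}(\bg)\oplus H^{i,j}(K)$ for all $i,j$.
\end{itemize}
In particular, for $g$ of pure order $k$, the system $\bg$ is involutive with no order other
than $k$ iff $g_k$ has the lifting property.
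\end{theorem}

In the setting of \cite{KL} the obstruction is a single vector space. Let $\p g_k$ be the span
of the first derivatives of the elements of $g_k$, and put
\begin{gather*}
E=\{f\in\p g_k: f|_W=0\},\qquad
\Xi^q=\d'(g_k\ot\La^{q-1}W^*)\cap(E\ot\La^qW^*),\\
E_U=\{(u\mapsto\d_uf):f\in g_k\}\cap(E\ot U^*)\quad\text{for }U\subset W.
\end{gather*}
Thus $E=0$ means that $V^*$ is strongly non-characteristic for $\p g_k$; this always holds
for $k=1$. Let $\varepsilon_i=\dim E_U$ for a generic $U$ of dimension $i$.

\begin{theorem}\label{T3}
Let $V^*$ be strongly non-characteristic for $g$, and $k=r_{\min}(g)$.
\begin{enumerate}
\item The following are equivalent:
\begin{itemize}
\item[\rm(a)] $g$ is involutive and $E=0$;
\item[\rm(b)] $\bg$ is involutive and {\rm(\ref{KL})} holds;
\item[\rm(c)] $\bg$ is involutive and has as many equations as $g$ in each order $>k$.
\end{itemize}
\item Let $g$ be involutive. Then {\rm(\ref{KL})} holds after
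$$
\bigoplus_{q>0}\bigl(\d^i_{k-1}\,\Xi^q\oplus\d^i_k\,\Xi^{q+1}\bigr)\ot\La^{j-q}V^*
$$
is added to its left-hand side, and $\Xi^m\simeq E$. Every $\bg_l$ with $l\ne k$ is
involutive, and $\bg_k$ is involutive iff $\dim\Xi^2=\varepsilon_1+\dots+\varepsilon_{m-1}$.
\item If $k=1$ or $m\le2$, involutivity of $g$ implies that of $\bg$. For all $k\ge2$,
$m\ge3$, $\dim V\ge1$ and $\dim N\ge1$ this implication fails for some $g$ of pure order $k$.
\end{enumerate}
\end{theorem}

The last theorem shows how little remains true without such conditions. A
\emph{realization} of a subspace $h\subset S^kW^*\ot N$ is a space $T\supset W$ with an
involutive $g_k\subset S^kT^*\ot N$ such that $\bg_k=h$.

\begin{theorem}\label{T4}
Let $k\ge2$ and $0\neq h\subset S^kW^*\ot N$.
\begin{enumerate}
\item $h$ always has a realization.
\item $h$ has a realization with $W$ admissible iff it has one with $V^*$ weakly
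non-characteristic, and this happens iff $\p^sh^{(s)}=h$ for all $s$.
\item If $h$ is spanned by tensors $\xi^k\ot\nu$ with $\xi\in W^*$ and $\nu\in N$, then it has
a realization with $V^*$ strongly non-characteristic.
\end{enumerate}
\end{theorem}

The closest earlier work is \cite{KL}. From it we take the notion of involutivity for several
orders, the filtration used in \S\ref{S4}, and the comparison of $g'$ with $\bg$ through the
spaces $\Xi^q$, which are claimed there to vanish. The converse in \cite{KL} concerns only
restrictions of pure order. Strong non-characteristicity is much more restrictive than
admissibility: it never holds for one scalar equation of order $k\ge2$. A modern account of
the first order theory is \cite[\S9]{Sm}.

In the dual language, involutivity of $g_l$ is Mumford regularity \cite{Ma}, involutivity of
$g$ is componentwise linearity \cite{HH}, and restriction is elimination of variables. For
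$\dim N=1$, formula (\ref{F1}) is essentially known in two cases. For generic $W$ see Conca,
Herzog and Hibi \cite[\S1]{CHH}. For pure order and $V^*$ without characteristic covectors
see Ahn and Kwak \cite[\S2]{AK}, who also bound the regularity of isomorphic projections.
That a projection can raise regularity is familiar in projective geometry, see e.g.\
\cite{BS}. Exact sequences of componentwise linear modules are studied in \cite{N}. To our
knowledge, the failure of Theorem 1 of \cite{KL} has not been recorded, and the criteria above
are new.

\section{Symbolic systems and $W$-systems}\label{S1}

We regard $S^lT^*\ot N$ as a space of polynomial maps and write $\d_v$ for the derivative
along $v\in T$. The prolongation of $h\subset S^lT^*\ot N$ is
$h^{(1)}=\{f\in S^{l+1}T^*\ot N:\d_vf\in h\ \forall v\}$. A symbolic system satisfies $g_0=N$
and $g_l\subset g_{l-1}^{(1)}$. It has $\dim g_{l-1}^{(1)}/g_l=\dim H^{l-1,1}(g)$ equations of
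order $l$, and its orders are the finitely many $l$ for which this number is positive. The
system $g^{|l\rangle}$ generated by $g_l$ equals $S^iT^*\ot N$ in degrees $i<l$ and
$g_l^{(i-l)}$ in degrees $i\ge l$.

\begin{dfn}
A \emph{$W$-system} is a graded space $A=\bigoplus_{l\ge0}A_l$ with $\dim A_l<\infty$,
equipped with commuting maps $\d_w:A_l\to A_{l-1}$ that depend linearly on $w\in W$.
\end{dfn}

Equivalently, the graded dual $A^*$ is an $SW$-module. Thus $g'$, $\bg$ and $K$ are
$W$-systems, $g$ is a $T$-system, and $\tg$ is a $V$-system. For $U\subset W$, the common
kernel $A^U$ of the maps $\d_u$, $u\in U$, is a $W/U$-system. For instance, $\tg=g^W$.

Given a basis $w_1,\dots,w_m$ of $W$ with dual basis $dx^i$, we put
$W_i=\langle w_1,\dots,w_i\rangle$. The Spencer differential on $A\ot\La W^*$ is
$\d=\sum dx^i\wedge\d_{w_i}$. Its cohomology at $A_l\ot\La^jW^*$ is $H^{l,j}(A)$, of dimension
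$b^{l,j}(A)$. Let $Z(A_l)$ be the space of closed forms in $A_l\ot W^*$. Then
\begin{equation}\label{Z}
\dim Z(A_l)=b^{l,1}(A)+\dim A_{l+1}-\dim A_{l+1}^W .
\end{equation}
For a symbolic system, $Z(g_l)\simeq g_l^{(1)}$.

\section{Involutivity}\label{S2}

Let $Z_i\subset Z(A_l)$ consist of the forms that vanish on $W_i$. Evaluation at $w_{i+1}$
embeds $Z_i/Z_{i+1}$ into $A_l^{W_i}$. Hence the \emph{Cartan defect} of the basis,
$$
d(A_l)=\sum_{i=0}^{m-1}\dim A_l^{W_i}-\dim Z(A_l),
$$
is non-negative.

\begin{dfn}
A basis is \emph{quasi-regular} for $A_l$ if $d(A_l)=0$. The space $A_l$ is \emph{involutive}
if it has such a basis, and $A$ is involutive if all $A_l$ are.
\end{dfn}

For symbolic systems this is Cartan's test. Quasi-regular bases form a Zariski open set;
``generic'' always refers to a non-empty set of this kind. The condition
$$
\d_{w_{i+1}}:A_{l+1}^{W_i}\to A_l^{W_i}\ \text{ is onto for }0\le i<m \eqno(*)_l
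$$
implies that the basis is quasi-regular for $A_l$. The converse holds if $H^{l,1}(A)=0$.

Call $A$ \emph{$k$-regular} if $H^{l,j}(A)=0$ for all $l\ge k$ and $j>0$. The next lemma is
Serre's argument from \cite{GS}. We prove it because our modules $A^*$ need not be finitely
generated.

\begin{lem}\label{L1}
Let $A$ be a $W$-system and $0\ne w\in W$.
\begin{itemize}
\item[\rm(a)] If $\d_wA_{l+1}=A_l$ for all $l\ge k$, then $H^{l,j}(A^w)\simeq H^{l,j}(A)$ for
$l\ge k$.
\item[\rm(b)] If $A$ is $k$-regular and $\d_wA_{l+1}=A_l$ for all large $l$, then this
equality holds for all $l\ge k$.
\item[\rm(c)] $A$ is $k$-regular iff some basis satisfies $(*)_l$ for all $l\ge k$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take a basis with $w_1=w$. By the hypothesis, every form with coefficients in $A_l$,
$l\ge k$, can be made free of $dx^1$ by subtracting a coboundary. If $\eta$ and $\d\eta$ are
both free of $dx^1$, then $\d_w\eta=0$, so $\eta$ lies in the Spencer complex of $A^w$.
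Applied to a cocycle, these two remarks show that $H^{l,j}(A^w)\to H^{l,j}(A)$ is onto.
Applied to a primitive, they show that it is injective.

(b) For $l\ge k$, the vanishing of $H^{l,m}(A)$ means that $A_l=\sum_u\d_uA_{l+1}$. If
$A_{l+1}=\d_wA_{l+2}$, it follows that $A_l=\sum_u\d_w\d_uA_{l+2}\subset\d_wA_{l+1}$. Now
descend on $l$.

(c) By (a) and induction on $m$, it suffices to find, for a $k$-regular $A$ with $m>0$, a
vector $w$ as in (a). Since $H^{l,m}(A)=0$ for $l\geq k$, no non-zero element of $A^*_{\ge k}$
is killed by $W$. So for $l\ge k$ none of the finitely many associated primes of the finitely
generated module $SW\cdot A_l^*$ contains $W$. Hence multiplication by $w$ is injective on
$A_l^*$ for all $w$ outside finitely many proper subspaces. Countably many proper subspaces do
not cover $W$, so one $w\neq0$ serves for all $l\ge k$.
\end{proof}

We use Cartan's prolongation theorem: a basis that is quasi-regular for
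$g_k\subset S^kT^*\ot N$ is quasi-regular for $g_k^{(1)}$ (see \cite{GS} or
\cite[Ch.~VIII]{BCG}). Such a basis therefore satisfies $(*)_l$ for $g^{|k\rangle}$ and all
$l\ge k$. In particular, $g_k$ is involutive iff $g^{|k\rangle}$ is $k$-regular.

\begin{lem}\label{L2}
If some $\d_v$ is injective on $g_k$ and maps $g_k^{(1)}$ onto $g_k$, then $g_k$ is
involutive. In particular, if $k\ge2$ and the tensors $\eta_a^{k-1}\ot\nu_a$
$(\eta_a\in T^*,\ \nu_a\in N)$ are linearly independent, then the span of the
$\eta_a^k\ot\nu_a$ is involutive.
\end{lem}

\begin{proof}
Any basis starting with $v$ satisfies $(*)_k$ for $g^{|k\rangle}$. For the second claim take
$v$ with all $\eta_a(v)\ne0$, and note that $\eta_a^{k+1}\ot\nu_a\in g_k^{(1)}$.
\end{proof}

\section{Admissible subspaces}\label{S3}

\begin{dfn}
Let $G=g^{|k\rangle}$. The subspace $W$ is \emph{admissible for $g_k$} if $H^{l,1}(G')=0$ for
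all large $l$. It is \emph{admissible for $g$} if it is admissible for every $g_k$.
\end{dfn}

The condition depends only on high prolongations, so it needs checking only at the orders of
$g$. The dual $M=G^*$ is a finitely generated graded $ST$-module, and $H^{*,j}(G')$ is dual to
the Koszul homology $H_j(W;M)$. The latter is a finitely generated $ST$-module whose support
lies in that of $M/WM$. If $V^*$ is weakly non-characteristic for $g_k$, then $(M/WM)_k=0$.
All $H_j(W;M)$ then have finite length, and $W$ is admissible. Weak non-characteristicity
passes from $g_k$ to $g_{k+1}$, so the same implication holds for systems.

A basis of $T$ is \emph{adapted} if its first $m$ vectors span $W$.

\begin{prop}\label{P}
Let $g_k$ be involutive and $G=g^{|k\rangle}$. The following are equivalent:
{\rm(a)} $W$ is admissible for $g_k$; {\rm(b)} some, and hence a generic, adapted basis is
quasi-regular for $g_k$; {\rm(c)} $G'$ is $k$-regular.
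\end{prop}

\begin{proof}
The prolongation theorem and Lemma \ref{L1}(c) give (b)$\Rightarrow$(c), and
(c)$\Rightarrow$(a) is trivial.

Assume (a), so that $H_1(W;M)$ has finite length. For a finitely generated module over a
Noetherian local ring, vanishing of the first Koszul homology implies vanishing of the higher
ones \cite[Theorem 16.5]{Mt}. Localizing at the primes other than $(T)$, we see that all
$H_j(W;M)$, $j>0$, have finite length. By Lemma \ref{L1}(c), some basis $w_1,\dots,w_m$ of $W$
satisfies $(*)_l$ for $G'$ and all large $l$.

The $T$-system $G$ is $k$-regular. By Lemma \ref{L1}(b), $\d_{w_1}G_{l+1}=G_l$ for all
$l\ge k$. By Lemma \ref{L1}(a), $G^{W_1}$ is then a $k$-regular $T/W_1$-system. Repeat this
step with $w_2,\dots,w_m$. We obtain the first $m$ surjections of $(*)_k$ for $G$, and we find
that $G^W$ is a $k$-regular $V$-system. Lemma \ref{L1}(c) for $G^W$ supplies the remaining
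vectors of the basis.
\end{proof}

By (b), a generic subspace of any dimension is admissible for an involutive system.

\section{Proof of Theorem \ref{T1}}\label{S4}

An adapted basis of $T$ induces bases of $W$ and $V$.

\begin{lem}\label{L4}
For every $g$, every $l$ and every adapted basis,
\begin{equation}\label{D1}
d(g_l)=d(g'_l)+d(\tg_l)+\kappa_l,
\end{equation}
where $\kappa_l=b^{l,1}(g')+b^{l,1}(\tg)-b^{l,1}(g)\ge0$.
\end{lem}

\begin{proof}
The first $m$ terms of the sum in $d(g_l)$ form the sum in $d(g_l')$, and the others form the
sum in $d(\tg_l)$. So (\ref{D1}) holds with
$\kappa_l=\dim Z(g'_l)+\dim\tg_l^{(1)}-\dim g_l^{(1)}$. This number is non-negative, because
$\tg_l^{(1)}$ is the kernel of $\d':g_l^{(1)}\to Z(g'_l)$. Formula (\ref{Z}) turns it into the
stated expression.
\end{proof}

The implication (b)$\Rightarrow$(c) of the theorem is trivial. Assume (c), so that
$\kappa_l=0$. Quasi-regular bases for $g_l'$ and $\tg_l$ combine into an adapted basis, and
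$d(g_l)=0$ by (\ref{D1}). Proposition \ref{P} gives (a).

Assume (a). By Proposition \ref{P} and (\ref{D1}), $g'$ and $\tg$ are involutive. It remains
to prove (\ref{F1}).

First, every $\d'$-closed form $\omega\in g_i\ot\La^qW^*$ with $q>0$ extends to a $\d$-closed
form in $g_i\ot\La^qT^*$. Indeed, Proposition \ref{P}(c) for $g_i$ gives $\omega=\d'\theta$
with $\theta\in g_i^{(1)}\ot\La^{q-1}W^*$. Extend $\theta$ arbitrarily to
$\hat\theta\in g_i^{(1)}\ot\La^{q-1}T^*$ and take $\d\hat\theta$.

We can therefore choose, for $q>0$, spaces of closed forms $L^{i,q}\subset g_i\ot\La^qT^*$
that map isomorphically onto $H^{i,q}(g')$. Let $L$ be their sum, and consider
$$
\Phi:(\tg\ot\La V^*)\oplus(L\ot\La V^*)\longrightarrow g\ot\La T^*.
$$
The first summand carries its Spencer differential and is mapped by inclusion. The second
carries the zero differential and is mapped by the wedge product. Then $\Phi$ is a chain map
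that preserves bidegrees.

Filter the source by the degree in $\La V^*$, and the target by the subcomplexes
$g\ot\La^pV^*\wedge\La T^*$. The $p$-th quotient of the source is $(\tg\oplus L)\ot\La^pV^*$
with zero differential. The $p$-th quotient of the target has cohomology
$H^{*,*}(g')\ot\La^pV^*$. Since $H^{*,0}(g')=\tg$, the map $\Phi$ is a quasi-isomorphism on
each quotient. The filtrations are finite, so $\Phi$ is a quasi-isomorphism, which is
(\ref{F1}). \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

For a basis of $W$ put
$$
e_l=\sum_{i=0}^{m-1}\dim\op{Coker}\bigl(g_l^{W_i}\to\bg_l^{W_i}\bigr).
$$
The map $g_l^W\to\bg_l^W$ is always onto. So $g_l$ has the lifting property iff $e_l=0$ for a
generic basis.

\begin{lem}\label{L5}
For every $g$, every $l$ and every basis of $W$,
\begin{equation}\label{D2}
d(g'_l)+e_l=d(\bg_l)+d(K_l)+\rho_l,
\end{equation}
where $\rho_l=b^{l,1}(\bg)+b^{l,1}(K)-b^{l,1}(g')\ge0$.
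\end{lem}

\begin{proof}
The sequences $0\to K_l^{W_i}\to g_l^{W_i}\to\bg_l^{W_i}$ and
$0\to Z(K_l)\to Z(g_l')\to Z(\bg_l)$ are exact. Counting dimensions gives (\ref{D2}), with
$\rho_l$ the dimension of the cokernel of the last map. Now apply (\ref{Z}), using
$K_{l+1}^W=g_{l+1}^W$ and $\bg_{l+1}^W=0$.
\end{proof}

\begin{lem}\label{L6}
Let $g_l$ be involutive and have the lifting property, and let $W$ be admissible for $g_l$.
Then $\bg_l$ is involutive, $g_l^{(1)}$ restricts onto $\bg_l^{(1)}$, and $g_l^{(1)}$ has the
lifting property.
\end{lem}

\begin{proof}
Take a generic adapted basis. For $i<m$ the composition
$$
(g_l^{(1)})^{W_i}\longrightarrow(\bg_l^{(1)})^{W_i}
\xrightarrow{\ \d_{w_{i+1}}\ }\bg_l^{W_i}
$$
also factors through $g_l^{W_i}$. It is therefore onto, by Proposition \ref{P}(b) and the
lifting property. Hence the second arrow is onto, and $\bg_l$ is involutive.

The kernel of the second arrow is $(\bg_l^{(1)})^{W_{i+1}}$. So if the first arrow is onto for
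$i+1$, it is onto for $i$. For $i=m$ its target is zero. Thus it is onto for all $i$, which
proves the other two claims.
\end{proof}

(a)$\Rightarrow$(b). The space $g_0$ has the lifting property, and $g_l=g_{l-1}^{(1)}$ unless
$l$ is an order. By Lemma \ref{L6} and induction, all $g_l$ and all their prolongations have
the lifting property. The same lemma now gives (b).

(b)$\Rightarrow$(c). Fix $l$ and let $G=g^{|l\rangle}$. By (b), the restriction $\bar G$
equals $\bg^{|l\rangle}$ and is $l$-regular. By Proposition \ref{P}, $G'$ is $l$-regular. Let
$K_G$ be the kernel of $G'\to\bar G$. The exact sequences
$$
H^{i+1,j-1}(\bar G)\to H^{i,j}(K_G)\to H^{i,j}(G'),
$$
together with $H^{i+1,0}(\bar G)=0$, show that $K_G$ is $l$-regular. By Lemma \ref{L1}(c),
$K_l=(K_G)_l$ is involutive.

Next, $H^{i,j}(g')\to H^{i,j}(\bg)$ is onto. For $j=0$ this is clear. For $j>0$, a cocycle in
$\bg_i\ot\La^jW^*$ has a primitive with coefficients in $\bg_i^{(1)}$, since $\bg_i$ is
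involutive. Lift these coefficients to $g_i^{(1)}$ and apply $\d'$; the result is a cocycle
that lifts the given one. So the long exact sequence of $0\to K\to g'\to\bg\to0$ breaks into
short ones, and (c) follows.

(c)$\Rightarrow$(a). For a generic basis the right-hand side of (\ref{D2}) vanishes. Hence
$e_l=0$. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}

Here $W$ is admissible and $K_k=0$. Suppose $K_l=0$ for some $l\ge k$, and let
$f\in K_{l+1}$. The derivatives of $f$ along $W$ lie in $K_l$, so $f\in\tg_{l+1}$. Then all
its derivatives lie in $\tg_l\subset K_l$, so $f=0$. Thus $K_l=\tg_l=0$ for all $l\ge k$.

Consequently $\tg$ and $K$ are the parts of degree $<k$ of
$$
SV^*\ot N\qquad\text{and}\qquad\bigoplus_{a>0}S^aV^*\ot SW^*\ot N,
$$
where we have chosen a complement to $W$ in $T$. By the Poincar\'e lemma, for $j>0$,
\begin{equation}\label{KH}
H^{i,j}(\tg)=\d^i_{k-1}\Pi^{i,j},\qquad H^{i,j}(K)=\d^i_{k-1}\Upsilon^{i,j}.
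\end{equation}
Adding (\ref{D1}) and (\ref{D2}), we get for $l\ge k$ and every adapted basis
\begin{equation}\label{D3}
d(g_l)+e_l=d(\bg_l)+b^{l,1}(\bg)-b^{l,1}(g).
\end{equation}

Let $l\ge k$ and $U\subset W$. The isomorphism $g_l\to\bg_l$ identifies $\bg_l^U$ with
$\{f\in g_l:\d_uf\in K_{l-1}\ \forall u\in U\}$. Therefore
\begin{equation}\label{C}
\op{Coker}(g_l^U\to\bg_l^U)=0\ \ (l>k),\qquad\op{Coker}(g_k^U\to\bg_k^U)\simeq E_U.
\end{equation}

\emph{Part 2.} For $l<k$ the space $\bg_l=S^lW^*\ot N$ is involutive. For $l>k$ the space
$\bg_l$ is involutive by (\ref{C}) and Lemma \ref{L6}.

Consider the long exact sequence of $0\to K\to g'\to\bg\to0$. By (\ref{KH}), the only
connecting maps that can be non-zero are $H^{k,q-1}(\bg)\to H^{k-1,q}(K)$. The image of such a
map consists of the forms in $K_{k-1}\ot\La^qW^*$ that are coboundaries in $g'$, so it equals
$\Xi^q$. Hence for $q>0$
\begin{equation}\label{X}
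H^{i,q}(g')\oplus\d^i_{k-1}\Xi^q\oplus\d^i_k\Xi^{q+1}\simeq
H^{i,q}(\bg)\oplus\d^i_{k-1}\Upsilon^{i,q}.
\end{equation}
Combining (\ref{KH}) and (\ref{X}) with (\ref{F1}) gives the corrected formula.

For a generic $w\in W$ we have $g_k=\d_wg_k^{(1)}$, by Proposition \ref{P}(b). Then
$\d_vg_k=\d_w\d_vg_k^{(1)}\subset\d_wg_k$ for all $v\in T$, so $\d_wg_k=\p g_k$. It follows
that
\begin{equation}\label{E}
\Xi^m=E\ot\La^mW^*,\qquad\varepsilon_1=\dim E.
\end{equation}
Finally, (\ref{F1}), (\ref{KH}) and (\ref{X}) give $b^{k,1}(\bg)-b^{k,1}(g)=\dim\Xi^2$. For a
generic adapted basis, (\ref{D3}) and (\ref{C}) now yield
\begin{equation}\label{D4}
d(\bg_k)=\varepsilon_1+\dots+\varepsilon_{m-1}-\dim\Xi^2.
\end{equation}

\emph{Part 1.} If $E=0$, then all $\Xi^q$ and $\varepsilon_i$ vanish, so Part 2 gives
(a)$\Rightarrow$(b). The case $j=1$, $i\ge k$ of (\ref{KL}) gives (b)$\Rightarrow$(c).

Assume (c). For $l\ge k$ and a generic adapted basis the right-hand side of (\ref{D3})
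vanishes. Hence $g$ is involutive and $g_k$ has the lifting property. Then $\varepsilon_1=0$
by (\ref{C}), and $E=0$ by (\ref{E}).

\emph{Part 3.} If $k=1$ or $m=1$, every term on the right of (\ref{D4}) is zero. If $m=2$, the
two terms cancel by (\ref{E}).

Let $k\ge2$ and $m\ge3$. Choose $x,y,z\in T^*$ that are independent on $W$, and
$0\ne\sigma\in V^*$. Fix a non-zero vector of $N$, which we omit from the notation. Let $g$ be
generated by
$$
g_k=\bigl\langle(z+ax)^k,\ (z+\sigma+ay)^k:\ a=1,\dots,k\bigr\rangle.
$$
The $(k-1)$-st powers of these $2k$ covectors form a basis of
$S^{k-1}\langle z,x\rangle\oplus S^{k-1}\langle z+\sigma,y\rangle$. So $g$ is involutive by
Lemma \ref{L2}.

The restriction $h=\bg_k$ is spanned by the $(z+ax)^k$ and the $(z+ay)^k$. The spaces
$S^k\langle z,x\rangle$ and $S^k\langle z,y\rangle$ meet in the line $\KK z^k$, and the powers
$(z+ax)^k$, $a=0,\dots,k$, are independent. Hence $\dim h=2k$, and $V^*$ is strongly
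non-characteristic.

The elements of $h$ solve the equations
$$
\p_x\p_yu=0,\qquad\prod_{a=1}^k(\p_x+\p_y-a\p_z)\,u=0 .
$$
The two operators are coprime, so the polynomial solutions in $x,y,z$ have Hilbert series
$(1-\tau^2)(1-\tau^k)/(1-\tau)^3$. Their dimensions in degrees $k-1$, $k$, $k+1$ are $2k-1$,
$2k$, $2k$. The elements of $h^{(1)}$ depend only on $x,y,z$ and solve the same equations, so
$\dim h^{(1)}\le2k$. Every $\d_w$ maps $h$ into a space of dimension $2k-1$, so $h^w\ne0$.
Thus $d(h)\ge1$ for every basis, and $\bg$ is not involutive. \qed

\section{Proof of Theorem \ref{T4}}\label{S7}

We use the description of involutive symbols with one non-zero character by commuting
matrices. It comes from Guillemin's normal form \cite{G}; see \cite{Y} for a systematic
treatment through finite quotients.

Let $R=SW$ and $P=(R\ot N^*)/Rh^\perp$, so that $P_{k+s}=(h^{(s)})^*$. Polynomials are paired
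with their duals by differentiation, so $\d_v$ is dual to multiplication by $v$.

\begin{lem}\label{L7}
Let $\mathfrak a\subset R$ be an ideal of finite codimension such that $P_k$ embeds into
$Q=P/\mathfrak aP$. Then $h$ has a realization. If $w-1\in\mathfrak a$ for some $w\in W$, then
$h$ has a realization with $V^*$ weakly non-characteristic.
\end{lem}

\begin{proof}
Choose a finite dimensional subspace $T\subset R$ that contains $1$ and $W$ and satisfies
$T+\mathfrak a=R$. Multiplication in $R$ defines maps $\mu_l:S^lT\ot N^*\to Q$, which are onto
for $l\ge1$. For these $l$ let $G_l=\mu_l^*(Q^*)\subset S^lT^*\ot N$. Under the
identifications $G_l\simeq Q^*$, the operator $\d_v$ acts from $G_{l+1}$ to $G_l$ as the
transpose of multiplication by $v$ on $Q$. In particular $G_{k+1}\subset G_k^{(1)}$.

For the vector $v=1$, both maps $G_{k+1}\to G_k\to G_{k-1}$ are bijective; here we use
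$k\ge2$. So $g_k=G_k$ is involutive by Lemma \ref{L2}. The kernel of $\mu_k$ on $S^kW\ot N^*$
is $h^\perp$, whence $\bg_k=h$. If $w-1\in\mathfrak a$, then $\d_w$ is injective on $g_k$, so
$g_k^W=0$.
\end{proof}

\emph{Part 1.} Take $\mathfrak a=(W)^{k+1}$.

\emph{Part 2.} Weak non-characteristicity implies admissibility. If $W$ is admissible for a
realization $g_k$, then Proposition \ref{P} and Lemma \ref{L1}(c) give $w\in W$ with
$\d_w^sg_k^{(s)}=g_k$ for all $s$. Restricting to $W$, we get $\p^sh^{(s)}=h$.

Conversely, assume these equalities. They say that $P_k\cap P^0=0$, where $P^0\subset P$ is
the submodule of elements killed by a power of $(W)$. Choose $w\in W$ that is not a zero
divisor on $P/P^0$. A non-zero element of $(w-1)(P/P^0)$ is never homogeneous, so $P_k$ embeds
into $\hat P=P/(w-1)P$.

By Krull's intersection theorem, the submodules $\mathfrak n^a\hat P$, with $\mathfrak n$ a
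maximal ideal of $R$ and $a\ge1$, have zero intersection. Since $\dim P_k<\infty$, the
intersection of finitely many of them already meets $P_k$ trivially. The product $\mathfrak b$
of the corresponding ideals $\mathfrak n^a$ has finite codimension. Apply Lemma \ref{L7} to
$\mathfrak a=\mathfrak b+(w-1)$.

\emph{Part 3.} Let $\xi_a^k\ot\nu_a$, $a=1,\dots,c$, be a basis of $h$. Put $T=W\oplus\KK^c$,
with coordinates $\sigma_a$ on the second summand, and
$g_k=\langle(\xi_a+\sigma_a)^k\ot\nu_a\rangle$. The tensors $(\xi_a+\sigma_a)^{k-1}\ot\nu_a$
are independent, since their restrictions to $\KK^c$ are. So $g_k$ is involutive by Lemma
\ref{L2}, and it restricts isomorphically onto $h$. \qed

\section{Examples}\label{S8}

\begin{examp}
Take $u_{xy}=u_{xz}=u_{yz}=0$ and $W=\{x+y+z=0\}$. The system is involutive and $V^*$ is
strongly non-characteristic. We have $\bg_2=S^2W^*$, and $\bg$ is given by one equation of
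order three. So $\bg$ is involutive, although $E=V^*\ne0$ and (\ref{KL}) fails.
\end{examp}

\begin{examp}
The count of equations cannot be dropped from Theorem \ref{T3}.1(c). Let $N=\KK^2$, let $X,Y$
be matrices with $[X,Y]$ invertible, and take
$$
u_y=Xu_x,\qquad u_z=Yu_x,\qquad W=\langle\p_x\rangle.
$$
Then $g_1\simeq\bg_1=W^*\ot N$. Cross-differentiation gives $[X,Y]u_{xx}=0$, so $g_2=0$. Thus
$g$ is not involutive, while $\bg$ is the involutive system $u_{xx}=0$ of pure order two.

So the converse statement in Theorem 1 of \cite{KL} requires the order of $\bg$ to equal
$r_{\min}(g)$. With that proviso it is a special case of Theorem \ref{T3}.1, because
$b^{l,1}(\bg)-b^{l,1}(g)=\kappa_l+\rho_l\ge0$ for $l\ge r_{\min}(g)$.
\end{examp}

\begin{examp}
Admissibility at the top order does not suffice for (\ref{F1}). The system
$u_{xx}=u_{xy}=u_{yyy}=0$ on the plane is involutive. The line $W=\langle\p_x\rangle$ is
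admissible for $g_3=0$, but not for $g_2=\langle y^2\rangle$. Here
$b^{2,1}(g)=b^{2,1}(g')=b^{2,1}(\tg)=1$, so (\ref{F1}) fails.
\end{examp}

\begin{examp}
The symbol $h$ of $u_{x_1x_1}=\dots=u_{x_mx_m}$ is spanned by the squares
$(x_1\pm\dots\pm x_m)^2$. By Theorem \ref{T4}, it is a strongly non-characteristic restriction
of an involutive symbol. It defines a complete intersection of $m-1$ quadrics, with
$H^{m-1,m-1}\ne0$, so it needs $m-2$ prolongations to become involutive. Thus $\bg_k$ can be
arbitrarily far from involution, even though $\bg_{k+1}$ is involutive.
\end{examp}

\section{Further consequences and a discussion}\label{S9}

Theorem \ref{T2} also determines the order at which a restriction reaches involution. Let $g$
be involutive and $W$ admissible, and let $l$ be at least the maximal order of $g$. Applying
the theorem to $g^{|l\rangle}$, we see that $\bg$ is $l$-regular iff $g_l$ has the lifting
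property.

The gap in \cite{KL} is at the end of its \S6. There the system is rewritten as a first order
one, Guillemin's theorem is applied, and the space of unknowns $S^{k-1}T^*\ot N$ is projected
to $S^{k-1}W^*\ot N$. This projection is injective on the tableau, but it need not be
injective on the space $\p g_k$ of its values, where its kernel is $E$. It can therefore
change both the Cartan characters and the prolongation.

The example in our introduction also contradicts the Corollary to Theorem 1 of \cite{KL} and
the theorem on acyclicity in its \S8. Theorem 2 of \cite{KL}, on characteristic covectors, is
not affected.

Part 3 of Theorem \ref{T4} is only a sufficient condition. We do not know an intrinsic
description of all subspaces $h$ that have a strongly non-characteristic realization.

\begin{thebibliography}{CHH}

\bibitem[AK]{AK} J. Ahn, S. Kwak, \emph{Graded mapping cone theorem, multisecants and
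syzygies}, J. Algebra 331 (2011), 243--262; arXiv:0804.3757.

\bibitem[BS]{BS} M. Brodmann, P. Schenzel, \emph{Arithmetic properties of projective varieties
of almost minimal degree}, J. Algebraic Geom. 16 (2007), 347--400.

\bibitem[BCG]{BCG} R. Bryant, S.-S. Chern, R. Gardner, H. Goldschmidt, P. Griffiths,
\emph{Exterior differential systems}, MSRI Publications 18, Springer (1991).

\bibitem[CHH]{CHH} A. Conca, J. Herzog, T. Hibi, \emph{Rigid resolutions and big Betti
numbers}, Comment. Math. Helv. 79 (2004), 826--839; arXiv:math/0306236.

\bibitem[G]{G} V. Guillemin, \emph{Some algebraic results concerning the characteristics of
overdetermined partial differential equations}, Amer. J. Math. 90 (1968), 270--284.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{An algebraic model of transitive
differential geometry} (with a letter of J.-P. Serre), Bull. Amer. Math. Soc. 70 (1964),
16--47.

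\bibitem[HH]{HH} J. Herzog, T. Hibi, \emph{Componentwise linear ideals}, Nagoya Math. J. 153
(1999), 141--153.

\bibitem[KL]{KL} B. Kruglikov, V. Lychagin, \emph{Spencer $\d$-cohomology, restrictions,
characteristics and involutive symbolic PDEs}, arXiv:math/0503124 (2005). All references are to
this version.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Cartan involutiveness $=$ Mumford regularity}, Contemp.
Math. 331 (2003), 193--205.

\bibitem[Mt]{Mt} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press
(1986).

\bibitem[N]{N} H. D. Nguyen, \emph{Notes on the linearity defect and applications},
arXiv:1411.0261.

\bibitem[Q]{Q} D. Quillen, \emph{Formal properties of over-determined systems of linear partial
differential equations}, Thesis, Harvard University (1964).

\bibitem[Sm]{Sm} A. D. Smith, \emph{Involutive tableaux, characteristic varieties, and rank-one
varieties in the geometric study of PDEs}, arXiv:1701.04930.

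\bibitem[Y]{Y} M. Yang, \emph{On the geometry of involutive tableaux: from EDS to Grassmann
cactus varieties}, arXiv:2612.43226.

\end{thebibliography}

\end{document}
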